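\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\sC}{{\mathbb C}}
\newcommand{\sT}{{\mathbb T}}
\newcommand{\sZ}{{\mathbb Z}}

\title{Kernels and Cokernels of Toeplitz plus Hankel Operators:
A Short Scalar Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Didenko and Silbermann described the kernels and cokernels of the
operators $T(a)\pm H(b)$ on $H^p$, $1<p<\infty$, for bounded
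generating functions with
$$
a(t)a(1/t)=b(t)b(1/t).
$$
We give a short proof of their theorem. Block Toeplitz operators are
not used, and the argument rests on three elementary identities for one
operator on $L^p$. The kernel formula obtained needs no hypothesis on
the two auxiliary Toeplitz operators.
\end{abstract}

\section{Introduction}\label{s1}

For a bounded linear operator $A$ on a Banach space, we write $\ker A$
and $\im A$ for the null space and the range, and we put
$\coker A:=\ker A^*$. The operator is Fredholm when $\im A$ is closed
and both $\ker A$ and $\coker A$ have finite dimension. Its index is
then $\ind A:=\dim\ker A-\dim\coker A$.

We are concerned with the kernels and cokernels of Toeplitz plus Hankel
operators $T(a)\pm H(b)$ on the Hardy spaces of the unit circle $\sT$.
For a Fredholm Toeplitz operator, these spaces can be read off from the
Wiener--Hopf factorization of $a$ \cite{BS}. Adding a Hankel operator
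leads to the factorization of a $2\times2$ matrix function \cite{E04},
which can seldom be carried out. An exception is provided by the
matching condition
\begin{equation}\label{match}
a(t)a(1/t)=b(t)b(1/t),\quad t\in\sT,
\end{equation}
under which the problem is governed by the scalar functions
$c(t)=a(t)/b(t)$ and $d(t)=a(t)/b(1/t)$. Extending their work
\cite{BE04} on the case $a=b$, Basor and Ehrhardt \cite{BE13} found the
dimensions of the kernel and cokernel when the operator is Fredholm and
both scalar functions have antisymmetric factorizations.

The spaces themselves were described by Didenko and Silbermann
\cite[Theorems 6.1--6.3]{DS14}. Their proof first establishes an
equivalence between $\diag(T(a)+H(b),T(a)-H(b))$ and a block Toeplitz
operator. It then factors the block operator, computes its kernel,
transports that kernel back, and separates the contributions of the two
signs. The same route is taken in \cite{DS15} and in the survey
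\cite{DS20}.

The proof given here needs none of these steps. With
$\wt a(t)=a(1/t)$ and the flip $(Jf)(t)=t^{-1}f(1/t)$, consider the
operator $S=\wt b+\wt aJ$ on $L^p$. Condition \eqref{match} gives
$$
a+bJ=dS=JS.
$$
Hence $f\in H^p$ lies in the kernel of $T(a)+H(b)$ precisely when $Sf$
lies in $H^p$, and then $s=Sf$ solves the scalar equation $Js=ds$. Two
more identities for $S$ recover $f$ from $s$, and they also yield the
Fredholm property and one-sided inverses. This is done in
Section~\ref{s3} for an arbitrary matching pair. In Section~\ref{s4} we
solve the equations $Js=\pm ds$ by comparing Fourier coefficients.
Section~\ref{s5} contains the theorem of Didenko and Silbermann, and
Section~\ref{s6} derives two further results of \cite{DS14} from this
approach. Apart from basic facts on Hardy spaces and Fredholm
operators, Sections~\ref{s3}--\ref{s5} use only the factorization
theorem for scalar Toeplitz operators, which is needed even to state
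the result.

Several ingredients come from earlier work. The maps $\vp_\pm$ and the
signature $\sigma$ were introduced in \cite{DS14}, and the compression
of $S$ to $H^p$ occurs in the proof of \cite[Lemma 3.6]{DS14}. One-sided
inverses of the kind obtained below appear in \cite{DS17}. The use of
antisymmetric factorization to reduce an equation with flip to
symmetric polynomials is found in \cite{BE04,BE13}. The idea of
treating a degenerate boundary value problem with shift as two
successive scalar problems is classical \cite{Li}. Our contribution is
to keep $S$ uncompressed and to observe that the identities of
Lemma~\ref{lem:id} then replace the block operator argument.

\section{Spaces, operators and matching pairs}\label{s2}

Throughout, $1<p<\infty$ and $1/p+1/q=1$. Let $\widehat f_j$,
$j\in\sZ$, be the Fourier coefficients of $f\in L^1=L^1(\sT)$. For
$r\ge1$, the space $H^r$ consists of all $f\in L^r$ with
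$\widehat f_j=0$ for $j<0$, and $\ol{H^r}$ consists of their complex
conjugates. Let $P$ be the Riesz projection of $L^p$ onto $H^p$, and let
$Q=I-P$. A function and the operator of multiplication by it are denoted
by the same letter. Products act from right to left, so that $Jgf$ means
$J(gf)$. The flip $Jf=t^{-1}\wt f$, where $\wt f(t)=f(1/t)$, sends $t^j$
to $t^{-j-1}$ and satisfies
$$
J^2=I,\qquad PJ=JQ,\qquad Jg=\wt gJ.
$$
In particular, a function $f\in L^p$ belongs to $H^p$ if and only if
$PJf=0$. For $a,b\in L^\infty$, the Toeplitz and Hankel operators on
$H^p$ are $T(a)f=Paf$ and $H(b)f=PbJf$. We write
$$
A_\pm:=T(a)\pm H(b)=P(a\pm bJ)|_{H^p}.
$$
In formulas with double signs, one takes either all upper signs or all
lower signs.

The terminology follows \cite{DS14}. A \emph{matching pair} $(a,b)$
consists of functions in $L^\infty$ such that $a$ is invertible in
$L^\infty$ and $a\wt a=b\wt b$. Then $b$ is invertible too, and the
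\emph{subordinated pair} $(c,d)$ is given by
\begin{equation}\label{cd}
c=a/b=\wt b/\wt a,\qquad d=a/\wt b=b/\wt a.
\end{equation}
A function $g\in L^\infty$ with $g\wt g=1$, or equivalently $gJg=J$, is
a \emph{matching function}. Both $c$ and $d$ are of this kind.

Two operations on matching pairs will be needed. First, $P$ and $J$ are
symmetric for the pairing
$\langle f,h\rangle=\frac1{2\pi}\int_\sT f\ol h\,|dt|$, so that
\begin{equation}\label{adj}
A_\pm^*=T(\ol a)\pm H(\wt{\ol b})\quad\text{on }H^q.
\end{equation}
By \eqref{cd}, the \emph{adjoint pair} $(\ol a,\wt{\ol b})$ has the
subordinated pair $(\ol d,\ol c)$. All objects attached to the adjoint
pair are taken in $H^q$. Second, since $t^nJt^n=J$, we have
\begin{equation}\label{shift}
A_\pm=\bigl(T(at^{-n})\pm H(bt^n)\bigr)T(t^n),\quad n\ge0,
\end{equation}
and the matching pair $(at^{-n},bt^n)$ has the subordinated pair
$(ct^{-2n},d)$.

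For a matching function $g$, put
$$
N^\pm(g):=\{f\in H^p: Jf=\pm gf\}.
$$
A function $f\in H^p$ lies in $\ker T(g)$ if and only if $Jgf\in H^p$.
As $(Jg)^2=I$, the operator $Jg$ restricts to an involution of
$\ker T(g)$. There it coincides with $JQgP$, and its eigenspaces are
$N^\pm(g)$. Thus
\begin{equation}\label{split}
\ker T(g)=N^+(g)\dotplus N^-(g),
\end{equation}
and $N^\pm(g)$ are the spaces denoted by $\im\mathbf P_g^\pm$ in
\cite{DS14}.

We use the following part of Simonenko's theorem.

\begin{thm}[see {\cite[Chapter 5]{BS}}]\label{thm:WH}
Let $g\in L^\infty$, and let $T(g)$ be Fredholm on $H^p$ with index
$\kappa$. Then there is a unique representation
\begin{equation}\label{WH}
g=g_-t^{-\kappa}g_+
\end{equation}
with $g_+\in H^q$, $g_+^{-1}\in H^p$, $g_-\in\ol{H^p}$,
$g_-^{-1}\in\ol{H^q}$ and $g_-(\infty)=1$.
\end{thm}

\section{Kernels of Toeplitz plus Hankel operators with a matching
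pair}\label{s3}

In this section $(a,b)$ is any matching pair, and nothing is assumed
about $T(c)$ or $T(d)$. On $L^p$ we consider the operators
$$
S_\pm:=\wt b\pm\wt aJ=\wt a(c\pm J).
$$
The second expression shows that $H^p\cap\ker S_\pm=N^\mp(c)$.

\begin{lem}\label{lem:id}
The following identities hold on $L^p$:
\begin{align}
dS_\pm&=a\pm bJ=\pm JS_\pm,\label{id1}\\
S_\pm Jc&=\pm S_\pm,\label{id2}\\
S_\pm\wt b^{-1}&=I\pm Jd.\label{id3}
\end{align}
\end{lem}

\begin{proof}
For \eqref{id1}, note that $d\wt b=a$, $d\wt a=b$ and
$JS_\pm=bJ\pm a$. For \eqref{id2}, use $(c\pm J)Jc=J\pm c$. For
\eqref{id3}, use $\wt aJ\wt b^{-1}=Ja\wt b^{-1}=Jd$.
\end{proof}

Let
$$
D:=\{s\in H^p: T(\wt a^{-1})s\in\im T(c)\},
$$
and fix any linear map $R:\im T(c)\to H^p$ with $T(c)Ry=y$ for all
$y\in\im T(c)$. Define $\vp_\pm:D\to H^p$ by
\begin{equation}\label{phi}
\vp_\pm(s):=x\mp JQ(cx-\wt a^{-1}s),\qquad
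\text{where } x=RT(\wt a^{-1})s.
\end{equation}
If $T(c)$ is right invertible, then $D=H^p$ and we take for $R$ a
bounded right inverse. In that case $\vp_\pm$ are bounded, and they are
the maps used in \cite{DS14}.

\begin{lem}\label{lem:phi}
For every $s\in D$,
$$
S_\pm\vp_\pm(s)=s\pm Jds,\qquad A_\pm\vp_\pm(s)=T(d)s.
$$
\end{lem}

\begin{proof}
Put $w=x-\wt b^{-1}s$. Then $cw=cx-\wt a^{-1}s$, and $Pcw=0$ by the
choice of $x$. Hence $\vp_\pm(s)=x\mp Jcw$, and \eqref{id2} and
\eqref{id3} give
$$
S_\pm\vp_\pm(s)=S_\pm x-S_\pm w=S_\pm\wt b^{-1}s=s\pm Jds.
$$
By \eqref{id1}, it follows that
$A_\pm\vp_\pm(s)=Pd(s\pm Jds)=Pds\pm PJs=T(d)s$.
\end{proof}

\begin{thm}\label{thm:ker}
For every matching pair $(a,b)$, the map $\vp_\pm$ is injective on
$N^\pm(d)\cap D$, and
$$
\ker A_\pm=N^\mp(c)\dotplus\vp_\pm\bigl(N^\pm(d)\cap D\bigr).
$$
\end{thm}

\begin{proof}
If $f\in N^\mp(c)$, then $S_\pm f=0$, and so $A_\pm f=PdS_\pm f=0$. If
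$s\in N^\pm(d)\cap D$, then Lemma~\ref{lem:phi} gives
$$
S_\pm\vp_\pm(s)=2s,\qquad A_\pm\vp_\pm(s)=0.
$$
Thus both summands lie in $\ker A_\pm$, their sum is direct, and
$\vp_\pm$ is injective on $N^\pm(d)\cap D$.

Conversely, let $f\in\ker A_\pm$ and put $s=S_\pm f$. By \eqref{id1} we
have $Js=\pm ds$ and $PJs=\pm A_\pm f=0$, so that $s\in N^\pm(d)$. Also
$s\in D$, because $P\wt a^{-1}s=P(c\pm J)f=T(c)f$. Finally,
$f-\frac12\vp_\pm(s)$ belongs to $H^p\cap\ker S_\pm=N^\mp(c)$.
\end{proof}

For right invertible $T(c)$, Theorem~\ref{thm:ker} is
\cite[Proposition 3.7]{DS14}. In that case both summands are closed,
being the kernel and the range of the bounded projection
$\frac12\vp_\pm S_\pm$ on $\ker A_\pm$.

\section{Kernels of Toeplitz operators with a matching
function}\label{s4}

We next find the spaces $N^\pm(g)$ when $T(g)$ is Fredholm. The result
is \cite[Proposition 5.1 and Theorem 5.4]{DS14}.

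\begin{thm}\label{thm:basis}
Let $g$ be a matching function such that $T(g)$ is Fredholm on $H^p$
with index $\kappa$, and let \eqref{WH} be its factorization. Then the
signature $\sigma=\sigma(g):=g_+(0)$ equals $1$ or $-1$. If
$\kappa\le0$, then $N^\pm(g)=\{0\}$. If $\kappa>0$, the non-zero
functions among
\begin{equation}\label{basis}
g_+^{-1}\bigl(t^j\pm\sigma t^{\kappa-1-j}\bigr),\qquad
0\le j\le(\kappa-1)/2,
\end{equation}
form a basis of $N^\pm(g)$. In particular, $\dim N^\pm(g)$ is $\kappa/2$
for even $\kappa>0$ and $(\kappa\pm\sigma)/2$ for odd $\kappa>0$.
\end{thm}

\begin{proof}
By H\"older's inequality, $F=g_+\wt g_-$ and $F^{-1}$ lie in $H^1$.
Moreover, $F\wt F=g\wt g=1$. Thus $F$ and $\wt F$ are both in $H^1$, and
$F$ is the constant $F(0)=g_+(0)=\sigma$. It follows that $\sigma^2=1$
and $\wt g_+g=\sigma t^{-\kappa}g_+$.

Let $f\in H^p$ and put $u=g_+f\in H^1$. Multiplication by $\wt g_+$
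turns the equation $Jf=\pm gf$ into the equivalent equation
$Ju=\pm\sigma t^{-\kappa}u$, that is,
\begin{equation}\label{pal}
\widehat u_j=\pm\sigma\,\widehat u_{\kappa-1-j}
\quad\text{for all }j\in\sZ.
\end{equation}
Since $\widehat u_j=0$ for $j<0$, this forces $\widehat u_j=0$ for
$j\ge\kappa$. Conversely, for every polynomial $u$ satisfying
\eqref{pal}, the function $f=g_+^{-1}u$ lies in $H^p$ and hence in
$N^\pm(g)$. These polynomials are spanned by the
$t^j\pm\sigma t^{\kappa-1-j}$ with $0\le j\le(\kappa-1)/2$, and
different values of $j$ involve disjoint sets of monomials.
\end{proof}

The adjoint $T(\ol g)$ has index $-\kappa$, and the factorization of
$\ol g$ in $H^q$ is
\begin{equation}\label{conj}
\ol g=(\sigma\ol{g_+})\,t^{\kappa}\,(\sigma\ol{g_-}).
\end{equation}
In particular, $\sigma(\ol g)=\sigma(g)$. If $\kappa\ge0$, then
Theorem~\ref{thm:basis} and \eqref{split} give $\ker T(\ol g)=\{0\}$, so
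the Fredholm operator $T(g)$ is right invertible.

\section{Kernels and cokernels for a Fredholm matching
pair}\label{s5}

A matching pair is called \emph{Fredholm} if $T(c)$ and $T(d)$ are
Fredholm operators. For integers $n,m\ge0$, let $\vp_\pm^{(n)}$ and
$\psi_\pm^{(m)}$ denote the maps \eqref{phi} built from the pairs
$(at^{-n},bt^n)$ and $(\ol at^{-m},\wt{\ol b}t^m)$, respectively. Thus
$\vp_\pm^{(0)}=\vp_\pm$, while $\psi_\pm:=\psi_\pm^{(0)}$ belongs to the
adjoint pair. Bases of all the spaces $N^\pm$ below are given by
Theorem~\ref{thm:basis}.

\begin{thm}[Didenko and Silbermann]\label{thm:main}
Let $(a,b)$ be a Fredholm matching pair, and put $\kappa_1=\ind T(c)$
and $\kappa_2=\ind T(d)$. Then the operators $A_\pm=T(a)\pm H(b)$ are
Fredholm on $H^p$, and the following assertions hold.
\begin{enumerate}
\item If $\kappa_1\ge0$ and $\kappa_2\ge0$, then $A_\pm$ is right
invertible and
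$$
\ker A_\pm=N^\mp(c)\dotplus\vp_\pm\bigl(N^\pm(d)\bigr).
$$
\item If $\kappa_1\le0$ and $\kappa_2\le0$, then $A_\pm$ is left
invertible and
$$
\coker A_\pm=N^\mp(\ol d)\dotplus\psi_\pm\bigl(N^\pm(\ol c)\bigr).
$$
\item If $\kappa_1\ge0$ and $\kappa_2<0$, then
$$
\ker A_\pm=N^\mp(c),\qquad \coker A_\pm=N^\mp(\ol d).
$$
\item If $\kappa_1<0$ and $\kappa_2\ge0$, choose the integers $n,m\ge0$
for which $2n+\kappa_1$ and $2m-\kappa_2$ lie in $\{0,1\}$. Then
\begin{align*}
\ker A_\pm&=T(t^{-n})\Bigl(\bigl\{K_\pm\dotplus
   \vp_\pm^{(n)}(N^\pm(d))\bigr\}\cap t^nH^p\Bigr),\\
\coker A_\pm&=T(t^{-m})\Bigl(\bigl\{L_\pm\dotplus
   \psi_\pm^{(m)}(N^\pm(\ol c))\bigr\}\cap t^mH^q\Bigr).
\end{align*}
Here $K_\pm=\frac{1\mp\sigma(c)}2\,c_+^{-1}\sC$ if $\kappa_1$ is odd and
$K_\pm=\{0\}$ otherwise, while
$L_\pm=\frac{1\mp\sigma(d)}2\,\ol{d_-^{-1}}\,\sC$ if $\kappa_2$ is odd
and $L_\pm=\{0\}$ otherwise.
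\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:ker}, $\ker A_\pm$ has finite dimension. By
Lemma~\ref{lem:phi}, $\im A_\pm$ contains $T(d)D$. Since $T(c)$ and
$T(d)$ are Fredholm, $D$ and hence $T(d)D$ have finite codimension in
$H^p$. A bounded operator whose range has finite codimension has closed
range, so $A_\pm$ is Fredholm.

(i) The operators $T(c)$ and $T(d)$ are right invertible. Thus $D=H^p$,
and the formula is Theorem~\ref{thm:ker}. If $R_d$ is a right inverse of
$T(d)$, then $A_\pm\vp_\pm R_d=T(d)R_d=I$ by Lemma~\ref{lem:phi}.

(ii) Apply (i) to the adjoint pair, whose indices are
$(-\kappa_2,-\kappa_1)$.

(iii) By Theorem~\ref{thm:basis}, $N^\pm(d)$ and $N^\pm(\ol c)$ are
trivial. Apply Theorem~\ref{thm:ker} to $(a,b)$ and to the adjoint pair.

(iv) By \eqref{shift}, a function $f\in H^p$ lies in $\ker A_\pm$ if and
only if $t^nf$ lies in the kernel of $T(at^{-n})\pm H(bt^n)$. The
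operator $T(ct^{-2n})=T(t^{-2n})T(c)$ has index
$2n+\kappa_1\in\{0,1\}$, so this kernel is given by (i). Since
$ct^{-2n}$ has the same factors $c_\pm$ as $c$,
Theorem~\ref{thm:basis} yields $N^\mp(ct^{-2n})=K_\pm$. This proves the
first formula. The second follows by the same argument for the adjoint
pair, with $m$ in place of $n$, because $N^\mp(\ol dt^{-2m})=L_\pm$ by
\eqref{conj}.
\end{proof}

\begin{rem}
Assertions (i)--(iii) are Theorem 6.1 of \cite{DS14}, and (iv) combines
Theorems 6.2 and 6.3 there. We have corrected three misprints of the
arXiv version. In Theorem 5.4(ii) the parameter $k$ must run up to $m$,
and Theorem 6.3(ii) describes the cokernel rather than the kernel. In
Theorem 6.1(iii) the signs in the two cokernel formulas are
interchanged. To see this, take $a=1$ and $b=t$, so that
$(\kappa_1,\kappa_2)=(1,-1)$. Then $A_+f=f+\widehat f_0$ is invertible,
whereas $N^+(\ol d)=\sC$ and $N^-(\ol d)=\{0\}$.
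\end{rem}

\begin{rem}
The shift in (iv) serves only to put the answer in the form used in
\cite{DS14}. For $\kappa_1<0$, Theorem~\ref{thm:ker} gives directly
$\ker A_\pm=\vp_\pm(N^\pm(d)\cap D)$, and $s\in D$ means that
$\langle\wt a^{-1}s,v\rangle=0$ for all $v\in\ker T(\ol c)$. In the
bases \eqref{basis} this is a finite linear system. Compare the finite
matrix in \cite[Section 4]{BE13}.
\end{rem}

\section{Coburn--Simonenko theorem and $PC$-generating
functions}\label{s6}

The classical Coburn--Simonenko theorem says that $\ker T(g)$ or
$\coker T(g)$ is trivial whenever $g\in L^\infty$ is not the zero
function \cite[Chapter 2]{BS}. Its analogues in
\cite[Theorem 4.1 and Corollary 6.4]{DS14} now have a common proof.

\begin{cor}
Let $(a,b)$ be a matching pair such that $T(c)$ is Fredholm with index
$\kappa_1$. If $\kappa_1=0$ or $\kappa_1\sigma(c)=\pm1$, then
$\ker A_\pm$ or $\coker A_\pm$ is trivial. This applies to
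$T(a)\pm H(a)$, $T(a)+H(at)$ and $T(a)-H(at^{-1})$ for every invertible
$a\in L^\infty$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:basis}, both $N^\mp(c)$ and $N^\pm(\ol c)$ are
trivial. Theorem~\ref{thm:ker} then gives
$\ker A_\pm=\vp_\pm(N^\pm(d)\cap D)$ and $\coker A_\pm=N^\mp(\ol d)$,
and one of the spaces $\ker T(d)$, $\ker T(\ol d)$ is trivial. In the
examples, $c$ equals $1$, $t^{-1}$ and $t$, respectively.
\end{proof}

Finally, let $PC$ be the algebra of functions on $\sT$ having one-sided
limits at every point. For completeness we include
\cite[Theorem 7.7]{DS14}, deduced essentially as in that paper from two
classical results.
\begin{itemize}
\item If $g$ is invertible in $PC$, then $T(g)$ is Fredholm on $H^r$,
$1<r<\infty$, if and only if
$\frac1{2\pi}\arg\bigl(g(\tau-0)/g(\tau+0)\bigr)\notin\frac1r+\sZ$ for
all $\tau\in\sT$ \cite[Chapter 5]{BS}.
\item If an operator is bounded on every $L^r$, $1<r<\infty$, then the
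set of $r$ for which it is Fredholm is open, and the index is locally
constant on this set \cite{Sh}.
\end{itemize}

\begin{cor}
Let $a,b\in PC$ form a matching pair, and let $A_+$ be Fredholm on
$H^p$. Then there is $p_0>p$ such that, for every $r\in(p,p_0)$, the
pair $(a,b)$ is Fredholm on $H^r$ and $A_+$ has the same kernel and
cokernel on $H^r$ as on $H^p$. These spaces are therefore described by
Theorem~\ref{thm:main}, applied in $H^r$.
\end{cor}

\begin{proof}
The functions $c$ and $d$ are invertible in $PC$, and only finitely many
of their jumps exceed any given positive size. By the first result, the
exponents $r$ for which $T(c)$ or $T(d)$ is not Fredholm have no
accumulation point in $(1,\infty)$. By the second result, applied to
$A_+P+Q$, the index of $A_+$ is constant for $r$ near $p$. Choose $p_0$
accordingly. For $r\in(p,p_0)$ we have $H^r\subset H^p$ and
$H^q\subset H^{r/(r-1)}$. So in passing from $p$ to $r$ the kernel can
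only shrink and the cokernel can only grow. Since the index is
unchanged, both spaces are unchanged.
\end{proof}

\end{document}
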